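\documentclass[reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}

\title[Unit equations with exponentially many solutions]{Unit equations with exponentially many solutions in positive characteristic}
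\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every positive characteristic the equation $ax+by=1$ can have exponentially many solutions in a multiplicative group of rank $r$, even when Frobenius orbits are excluded.
The exponential dependence on $r$ in the upper bounds of Voloch and of Koymans--Pagano is therefore necessary.
The solutions come from coincidences between divisor classes in generalised Jacobians of curves with many rational points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $K$ be a field, let $a,b\in K^\times$, and let $\Gamma$ be a subgroup of $K^\times\times K^\times$ of finite rank $r=\dim_{\bQ}\Gamma\otimes\bQ$.
If $K$ has characteristic zero, the unit equation
\begin{equation}
\label{eq:unit}
ax+by=1,\qquad (x,y)\in\Gamma,
\end{equation}
has at most $2^{8r+16}$ solutions by a theorem of Beukers and Schlickewei \cite{BS96}.
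In characteristic $p>0$ the Frobenius map can turn one solution into infinitely many.
To exclude this, we call \eqref{eq:unit} \emph{non-degenerate} if $(a,b)^k\notin\Gamma$ for all $k\geq1$.
Voloch \cite{Vol98} proved that a non-degenerate equation has at most $p^r(p^r+p-2)/(p-1)$ solutions, and Koymans and Pagano \cite{KP17} obtained the bound $31\cdot19^{r+1}$, which is independent of $p$.
All of these bounds are exponential in the rank, and it is a long-standing question whether the number of solutions can really grow that fast.
To our knowledge, no exponential lower bound for \eqref{eq:unit} was known in any characteristic.
For $S$-units of $\bQ$ none is expected: Erd\H os, Stewart and Tijdeman \cite{EST88} predict that the maximum is $\exp((\#S)^{2/3+o(1)})$.
In this article we settle the question in every positive characteristic by showing that exponential growth does occur.

\subsection{Main results}

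Write $\nu_p(r)$ for the largest number of solutions of a non-degenerate equation \eqref{eq:unit}, where $K$ runs through all fields of characteristic $p$ and $\Gamma$ through all groups of rank at most $r$.

\begin{thmABC}
\label{thm:A}
There are absolute constants $c,C>0$ such that
\[
\nu_p(r)\geq\exp\bigl(c\,p^{-5/6}\,r\bigr)
\]
for every prime $p$ and every integer $r\geq Cp^2$.
\end{thmABC}

Combined with either of the upper bounds above, this shows that $\log\nu_p(r)$ has exact order of magnitude $r$ for each fixed $p$.

Our examples live in global function fields.
By a \emph{curve} we mean a smooth, projective, geometrically connected curve $X$ over a finite field $\bF_q$ of characteristic $p$, and we attach to it the following notation:
\begin{itemize}
\item $K\coloneqq\bF_q(X)$ its function field;
\item $g$ its genus;
\item $h\coloneqq\#\Pic^0(X)$ its class number;
\item $\cO_S^\times$ the group of functions whose divisor is supported in a given finite set $S$ of closed points;
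\item $\deg S\coloneqq\sum_{v\in S}\deg v$ the number of geometric points of $S$, so that $\#S\leq\deg S$.
\end{itemize}
We deduce Theorem~\ref{thm:A} from a statement about all curves with sufficiently many rational points.

\begin{thmABC}
\label{thm:B}
For every $\alpha<2-\sqrt2$ there is a constant $q_0=q_0(\alpha)$ with the following property.
Let $q\geq q_0$, let $d\geq1$ be a real number, and let $X/\bF_q$ be a curve satisfying
\begin{equation}
\label{eq:many-points}
g\leq d\sqrt q\qquad\text{and}\qquad\#X(\bF_q)\geq\tfrac23\,dq.
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a set $S$ with $\deg S\leq dq$ such that at least $\exp(dq^\alpha)$ elements $x\in K\smallsetminus K^p$ satisfy $x,1-x\in\cO_S^\times$.
\item There is a non-degenerate equation \eqref{eq:unit} over $K$, with $\Gamma$ finitely generated of rank at most $dq$, which has at least $\exp(dq^\alpha)$ solutions.
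\end{enumerate}
\end{thmABC}

The essential feature is that $q_0$ does not depend on $d$.
For a fixed square $q\geq9$ there are curves satisfying \eqref{eq:many-points} with $d$ arbitrarily large, and along such a family the lower bound is exponential in $dq$.
In geometric terms, part~(a) produces affine curves $X\smallsetminus S$ whose number of separable non-constant morphisms to $\bP^1\smallsetminus\{0,1,\infty\}$ is exponential in $2g-2+\deg S$.

To prove Theorem~\ref{thm:B}, we consider effective divisors $A$, $B$, $M$ made up of rational points.
If $A-B$ is trivial in the generalised Jacobian with modulus $M$, then it is the divisor of a function $x$ such that $1-x$ vanishes on $M$.
The remaining zeros of $1-x$ are recorded by a residual divisor $U$, over which we have no control.
However, on a curve with many points there are exponentially more triples $(A,B,M)$ of this kind than there are possibilities for $U$.

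\subsection{The construction}
\label{sec:construction}

Given $X$ and suitable integers $m\leq n\leq N$, the set $S$ and the solutions are obtained as follows:
\begin{enumerate}[label=(\arabic*)]
\item Choose disjoint sets $S_1,S_2\subseteq X(\bF_q)$ of $N$ points each.
\item \label{item:sort} For each reduced divisor $M$ of degree $m$ on $S_2$, sort the reduced divisors of degree $n$ on $S_1$ into classes modulo $M$.
\item For each pair $A\neq B$ in one class, form the function $x$ with $\dv(x)=A-B$ which equals $1$ on $M$, and write $\dv(1-x)=M+U-B$.
\item \label{item:popular} Select the divisor $U$ which occurs most often, and put $S\coloneqq S_1\cup S_2\cup\supp U$.
\end{enumerate}
If $N/n$ is about $q^\theta$, then step~\ref{item:popular} retains many solutions when $\theta>\sqrt2-1$ and $n$ is large compared to the genus.
These requirements are compatible because $N/g$ can be of order $q^{1/2}$.

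\begin{rem}
\label{rem:earlier}
Over $\bQ$, Erd\H os, Stewart and Tijdeman \cite{EST88} used a popular difference of smooth numbers to find sets of $s$ primes with $\exp(s^{1/2+o(1)})$ solutions.
Konyagin and Soundararajan \cite{KS07} raised the exponent to $2-\sqrt2-\varepsilon$ by first making the two numbers congruent modulo a third smooth number.
Steps~\ref{item:sort}--\ref{item:popular} transpose their argument to divisors on a curve, and the case $X=\bP^1$, $d=1$ of Theorem~\ref{thm:B} is the function field analogue of their result.

The use of global fields of growing genus to gain an exponential factor also has precedents.
It underlies the lattices of Rosenbloom and Tsfasman \cite{RT90} and the codes with many light vectors of Ashikhmin, Barg and Vl\u adu\c t \cite{ABV01}.
More recently, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ26} applied it to the sum-product problem and to unit equations in sufficiently many variables.
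What we add is that two variables can be reached.
A popular difference alone would require $\theta>1/2$, which the Drinfeld--Vl\u adu\c t bound \cite{VD83} rules out when $q$ is fixed and $n\geq g\to\infty$.
The threshold $\sqrt2-1$ lies below this barrier.

Our method gives no exponential lower bound in characteristic zero, since we know of no towers of number fields with comparably many primes of small norm.
\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:curves} collects the facts that we need on divisors, generalised Jacobians and curves with many points.
In Section~\ref{sec:congruent} we carry out the construction on an arbitrary curve.
The parameters are chosen in Section~\ref{sec:growth}, where both main theorems are proved.
Section~\ref{sec:examples} contains an explicit example and applications to exceptional units and to elliptic curves.

\section{Curves over finite fields}
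\label{sec:curves}

\subsection{Divisors}

Let $X/\bF_q$ be a curve.
All divisors are defined over $\bF_q$, and a \emph{reduced} divisor is a sum of distinct closed points.
By Weil's theorem, $h$ is a product of $2g$ factors $1-\omega$ with $|\omega|=\sqrt q$, see \cite[Chapter~5]{Sti09}.
Hence
\begin{equation}
\label{eq:class-number}
h\leq(\sqrt q+1)^{2g},\qquad\text{and in particular }h\leq q^{2g}\text{ if }q\geq3.
\end{equation}

\begin{lemma}
\label{lem:effective}
For $k\geq0$, there are fewer than $hq^{k+1}/(q-1)$ effective divisors of degree $k$ on $X$.
\end{lemma}

\begin{proof}
There are at most $h$ divisor classes of degree $k$.
The space of sections of each has dimension at most $k+1$, so each class contains at most $(q^{k+1}-1)/(q-1)$ effective divisors.
\end{proof}

\subsection{Generalised Jacobians}

Let $M$ be a sum of $m\geq1$ distinct rational points.
We write $f|_M=1$ if $f\in K^\times$ takes the value $1$ at every point of $M$.
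Two divisors $A,B$ with support disjoint from $M$ are \emph{congruent modulo $M$} if $A-B=\dv(f)$ for some $f$ with $f|_M=1$.
Such an $f$ is unique, because its divisor determines it up to a constant.
The congruence classes of degree zero form the group $J_M(\bF_q)$ of rational points of the generalised Jacobian with modulus $M$, see \cite[Chapter~V]{Ser88}.

\begin{lemma}
\label{lem:jacobian}
The divisors of a given degree with support disjoint from $M$ fall into at most $h(q-1)^{m-1}$ congruence classes modulo $M$.
\end{lemma}

\begin{proof}
Subtracting one such divisor reduces us to degree zero.
The image of $J_M(\bF_q)\to\Pic^0(X)$ has at most $h$ elements.
The kernel consists of the classes of $\dv(f)$, where $f$ has neither zeros nor poles on $M$.
Such a class depends only on the tuple of values of $f$ on $M$, viewed in $(\bF_q^\times)^m/\bF_q^\times$.
\end{proof}

\subsection{Curves with many points}

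We use two classical families.
The first consists of modular curves.
Let $L\neq p$ be a prime.
The reduction of $X_0(L)$ modulo $p$ is a curve of genus at most $(L+1)/12$.
Its supersingular points are rational over $\bF_{p^2}$, and there are at least $(p-1)(L+1)/12$ of them; see Ihara \cite{Iha81} and Tsfasman--Vl\u adu\c t--Zink \cite{TVZ82}.
In our notation this gives:

\begin{lemma}
\label{lem:modular}
If $p\geq3$ and $L\neq p$ are primes, then $X_0(L)$ over $\bF_{p^2}$ satisfies \eqref{eq:many-points} with $q=p^2$ and $d=(L+1)/(12p)$.
\end{lemma}

\begin{proof}
The genus is at most $dp$, and the number of points is at least $dp(p-1)\geq\frac23dp^2$.
\end{proof}

For small $p$ we need larger constant fields.
Let $\ell$ be a power of $p$ and let $q=\ell^2$.
The tower of Garcia and Stichtenoth is defined by $F_1=\bF_q(z_1)$ and
\[
F_{i+1}=F_i(z_{i+1}),\qquad z_{i+1}^\ell+z_{i+1}=\frac{z_i^\ell}{z_i^{\ell-1}+1}.
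\]
By \cite[\S3]{GS96}, each $F_{i+1}/F_i$ is Galois of degree $\ell$, the field $F_i$ has constant field $\bF_q$ and genus at most $\ell^i$, and the $\ell^2-\ell$ rational places $z_1=\zeta$ of $F_1$ with $\zeta^\ell+\zeta\neq0$ split completely in $F_i$.

\begin{lemma}
\label{lem:tower}
Let $q=\ell^2\geq9$ be an even power of $p$ and let $d\geq1$ be a power of $p$.
Then there is a curve over $\bF_q$ with $g\leq d\ell$ and $\#X(\bF_q)\geq d\ell(\ell-1)$.
In particular, it satisfies \eqref{eq:many-points}.
\end{lemma}

\begin{proof}
Since the Galois groups of the steps are $p$-groups, for large $i$ there is a field $F_1\subseteq K\subseteq F_i$ with $[K:F_1]=d$.
The completely split places give $d(\ell^2-\ell)$ rational places of $K$.
The Riemann--Hurwitz formula for $F_i/K$ yields $(g-1)\ell^{i-1}/d<\ell^i$, so that $g\leq d\ell$.
\end{proof}

\section{Congruent divisors and unit equations}
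\label{sec:congruent}

Let $X/\bF_q$ be any curve, let $S_1,S_2\subseteq X(\bF_q)$ be disjoint sets of $N$ points each, and fix integers $2\leq m\leq n\leq N$.

\begin{defn}
A \emph{congruence} is a triple $(A,B,M)$ in which $M$ is a reduced divisor of degree $m$ supported in $S_2$, and $A\neq B$ are reduced divisors of degree $n$, supported in $S_1$ and congruent modulo $M$.
Its \emph{function} is the unique $x\in K^\times$ with $\dv(x)=A-B$ and $x|_M=1$.
Its \emph{residual divisor} is
\[
U\coloneqq\dv(1-x)+B-M.
\]
\end{defn}

Since $A$ and $B$ are distinct, reduced and of equal degree, $x$ has a simple zero.
Thus $x\notin K^p$, and in particular $x\neq1$.
The polar divisor of $1-x$ is at most $B$, and $1-x$ vanishes on $M$, which is disjoint from $B$.
Hence $U$ is effective of degree $n-m$.
We write $\cE(U)\subseteq K\smallsetminus K^p$ for the set of functions of all congruences with residual divisor $U$.
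Each $x\in\cE(U)$ satisfies
\begin{equation}
\label{eq:divisors}
\dv(x)=A-B,\qquad\dv(1-x)=M+U-B.
\end{equation}

\begin{thm}
\label{thm:count}
Suppose that
\begin{equation}
\label{eq:condition}
\binom Nn\geq hq^m.
\end{equation}
Then there is an effective divisor $U$ of degree $n-m$ such that
\begin{equation}
\label{eq:Lambda}
\#\cE(U)\geq\Lambda\coloneqq\frac1{h^2q^n}\binom Nn^2\binom Nm.
\end{equation}
\end{thm}

\begin{proof}
Put $T\coloneqq\binom Nn$ and $H\coloneqq h(q-1)^{m-1}$, so that $T\geq2H$ by \eqref{eq:condition}.
Fix $M$.
By Lemma~\ref{lem:jacobian}, the $T$ reduced divisors of degree $n$ on $S_1$ fall into at most $H$ classes modulo $M$, say of sizes $T_1,T_2,\ldots$
By the Cauchy--Schwarz inequality, the number of ordered pairs of distinct congruent divisors is
\[
\sum_iT_i^2-T\geq\frac{T^2}H-T\geq\frac{T^2}{2H}.
\]
Summing over $M$, we find at least $\binom NmT^2/(2H)$ congruences.

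By Lemma~\ref{lem:effective}, their residual divisors take fewer than $hq^{n-m+1}/(q-1)$ values.
As $m\geq2$, we have
\[
2H\cdot\frac{hq^{n-m+1}}{q-1}=2h^2(q-1)^{m-2}q^{n-m+1}\leq2h^2q^{n-1}\leq h^2q^n.
\]
So some $U$ is the residual divisor of at least $\Lambda$ congruences.

It remains to see that these congruences have distinct functions.
By \eqref{eq:divisors}, the function $x$ and the divisor $U$ determine $M-B$.
Since $M$ is supported in $S_2$ and $B$ in $S_1$, they determine $M$ and $B$ separately, and then also $A=\dv(x)+B$.
\end{proof}

The elements of $\cE(U)$ solve unit equations of both kinds considered in the introduction.

\begin{cor}
\label{cor:equations}
Assume \eqref{eq:condition} and let $U$ be as in Theorem~\ref{thm:count}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $S\coloneqq S_1\cup S_2\cup\supp U$ satisfies $2N\leq\deg S\leq3N$, and at least $\Lambda$ elements $x\in K\smallsetminus K^p$ satisfy $x,1-x\in\cO_S^\times$.
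\item There is a non-degenerate equation \eqref{eq:unit} over $K$, with $\Gamma$ finitely generated of rank at most $3N$, which has at least $\Lambda$ solutions.
\end{enumerate}
\end{cor}

\begin{proof}
Part~(a) follows from \eqref{eq:divisors} and $\deg U\leq N$.

For part~(b), consider the homomorphism $w(f)\coloneqq\sum_{v\in S_2}\ord_v(f)$ on $K^\times$ and put
\[
\Gamma\coloneqq\cO_{S_1}^\times\times\{y\in\cO_{S_1\cup S_2}^\times: w(y)=0\}.
\]
This group is finitely generated of rank at most $(N-1)+(2N-1)$.
Choose $x_0\in\cE(U)$, coming from a congruence $(A_0,B_0,M_0)$, and set $a\coloneqq1$ and $b\coloneqq1-x_0$.
Since $U$ is effective and $B_0$ is supported in $S_1$, we have $w(b)\geq m>0$.
Hence no positive power of $(a,b)$ lies in $\Gamma$.
For $x\in\cE(U)$, the function $y\coloneqq(1-x)/b$ has divisor
\[
\dv(y)=(M-M_0)-(B-B_0)
\]
by \eqref{eq:divisors}.
Thus $(x,y)\in\Gamma$ and $ax+by=1$.
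\end{proof}

\section{Exponential growth}
\label{sec:growth}

We now choose $N$, $n$ and $m$ for a curve satisfying \eqref{eq:many-points}.
The factor $8^nq$ in the next lemma is needed only in Section~\ref{sec:elliptic}.

\begin{lemma}
\label{lem:parameters}
Let $\frac12<\alpha<2-\sqrt2$.
There is a constant $q_0\geq16$, depending only on $\alpha$, such that the following holds for all $q\geq q_0$, all $d\geq1$ and all curves $X/\bF_q$ satisfying \eqref{eq:many-points}.
With $N\coloneqq\lfloor dq/3\rfloor$, there are integers $2\leq m\leq n\leq N$ for which \eqref{eq:condition} holds and
\[
\Lambda\geq8^nq\exp(dq^\alpha).
\]
\end{lemma}

\begin{proof}
Put $\theta\coloneqq1-\alpha$.
Then $\sqrt2-1<\theta<\frac12$, so that
\[
\delta\coloneqq\theta^2+2\theta-1>0.
\]
We take
\[
n\coloneqq\lfloor Nq^{-\theta}\rfloor,\qquad m\coloneqq\lfloor\theta n\rfloor-2g.
\]
Clearly $m\leq n\leq N$.
For $q\geq16$ we have $N\geq dq/4$ and hence $Nq^{-\theta}\geq dq^\alpha/4\geq1$.
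It follows that
\begin{equation}
\label{eq:n-large}
n\geq\frac{dq^\alpha}8\qquad\text{and}\qquad\frac gn\leq8q^{1/2-\alpha}.
\end{equation}
Thus $n\to\infty$ and $g/n\to0$ as $q\to\infty$, uniformly in $d$ and $X$.
We can therefore choose $q_0$ so that $q\geq q_0$ implies
\begin{equation}
\label{eq:q-large}
m\geq2,\qquad5g+2\leq\frac{\delta n}2,\qquad\frac\delta2\log q\geq8+\log8.
\end{equation}

For $1\leq k\leq n$ we have $\binom Nk\geq(N/k)^k\geq q^{\theta k}$.
Together with \eqref{eq:class-number}, this gives
\[
\binom Nn\geq q^{\theta n}\geq q^{2g+m}\geq hq^m,
\]
which is \eqref{eq:condition}.
Since $m\geq\theta n-2g-1$ and $\theta<\frac12$, we also have $\theta m\geq\theta^2n-g-1$.
Inserting these estimates into \eqref{eq:Lambda}, we obtain
\[
\log_q\Lambda\geq2\theta n+\theta m-4g-n\geq\delta n-5g-1\geq\frac{\delta n}2+1.
\]
By \eqref{eq:q-large} and \eqref{eq:n-large}, we conclude that
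\[
\Lambda\geq q\cdot8^ne^{8n}\geq8^nq\exp(dq^\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Increasing $\alpha$ strengthens the claim, so we may assume $\alpha>\frac12$.
Let $q_0$, $N$, $n$, $m$ be as in Lemma~\ref{lem:parameters}.
Since $2N\leq\frac23dq\leq\#X(\bF_q)$, disjoint sets $S_1,S_2$ of $N$ rational points exist.
As $3N\leq dq$ and $\Lambda\geq\exp(dq^\alpha)$, both parts follow from Corollary~\ref{cor:equations}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\alpha\coloneqq7/12$, which is less than $2-\sqrt2$, and let $q_0\geq16$ be the corresponding constant.
We show that $C\coloneqq q_0^2$ and $c\coloneqq q_0^{-2}$ have the required property.
Let $r\geq Cp^2$.

Suppose first that $p^2\geq q_0$, and put $q\coloneqq p^2$.
By Bertrand's postulate there is a prime $L$ with
\[
\frac{6r}p-\frac12<L\leq\frac{12r}p-1.
\]
Then $L>p$, and $d\coloneqq(L+1)/(12p)$ satisfies $1\leq r/(2q)\leq d\leq r/q$.
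Applying Theorem~\ref{thm:B}(b) to the curve of Lemma~\ref{lem:modular}, we get
\[
\log\nu_p(r)\geq dq^{7/12}\geq\tfrac12\,rq^{-5/12}=\tfrac12\,p^{-5/6}\,r.
\]

Suppose now that $p^2<q_0$.
Let $q$ be the least even power of $p$ with $q\geq q_0$, so that $q<q_0^2\leq r$.
Let $d\geq1$ be the largest power of $p$ with $dq\leq r$, so that $d>r/(pq)$.
Applying Theorem~\ref{thm:B}(b) to the curve of Lemma~\ref{lem:tower}, we get
\[
\log\nu_p(r)\geq dq^{7/12}\geq\frac r{p\,q^{5/12}}\geq\frac r{q_0^2}.\qedhere
\]
\end{proof}

\begin{rem}
For fixed $q$, the exponential order of growth in Theorem~\ref{thm:B}(a) is also best possible, by a standard argument with logarithmic derivatives (compare \cite{Vol98}).
If $x+y=1$ and $x\notin K^p$, then $\omega=\rd x/x$ and $\eta=\rd y/y$ determine $x=\eta/(\eta-\omega)$.
For $S$-units $x,y$, these differentials depend only on the classes of $x$ and $y$ in $\cO_S^\times/(\cO_S^\times)^p$.
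So there are at most $p^{2\#S}$ such solutions.
\end{rem}

\section{Examples}
\label{sec:examples}

\subsection{An explicit constant in characteristic two}

The constants above are effective but small, and we have not tried to optimise them.
Let $\ell=2^{56}$ and $q=2^{112}$, let $d$ be a power of $2$, and put $G\coloneqq d\ell$.
The curve of Lemma~\ref{lem:tower} has genus at most $G$ and at least $(\ell-1)G$ rational points, and $h\leq2^{113G}$ by \eqref{eq:class-number}.
We choose
\[
N=2^{54}G,\qquad n=64G,\qquad m=26G.
\]
Then $N/n=2^{48}$ and $N/m\geq2^{49}$, so
\[
\binom Nn\geq2^{3072G},\qquad\binom Nm\geq2^{1274G},\qquad hq^m\leq2^{3025G}.
\]
Thus \eqref{eq:condition} holds and
\[
\log_2\Lambda\geq(6144+1274-226-7168)\,G=24G.
\]
Corollary~\ref{cor:equations}(b) with $r=3N$ gives
\[
\nu_2(r)\geq2^{r/2^{51}}\qquad\text{for all }r=3\cdot2^j\text{ with }j\geq110.
\]

\subsection{Exceptional units}

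A unit $x$ of a ring is called \emph{exceptional} if $1-x$ is also a unit.
The ring of integers of a number field of degree $D$ has at most $3\cdot7^{3D}$ exceptional units by a theorem of Evertse \cite{Eve84}.
Over $\bF_p[t]$, exponential growth in the degree is attained.

\begin{thm}
For every prime $p$ there are a constant $c_p>0$ and separable extensions $K/\bF_p(t)$ of arbitrarily large degree $D$ such that the integral closure of $\bF_p[t]$ in $K$ contains at least $\exp(c_pD)$ exceptional units which are not $p$-th powers.
\end{thm}

\begin{proof}
Let $\alpha=7/12$ and fix an even power $q\geq q_0$ of $p$, with $q_0$ as in Lemma~\ref{lem:parameters}.
For a power $d$ of $p$, take the curve $X$ of Lemma~\ref{lem:tower}, the parameters of Lemma~\ref{lem:parameters} and the set $S$ of Corollary~\ref{cor:equations}.
The reduced divisor $\Sigma\coloneqq\sum_{v\in S}v$ satisfies
\[
dq\geq\deg\Sigma\geq2N\geq dq/2\geq2g.
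\]
Choose $k\in\{2,3\}$ prime to $p$.
Then $\rH^1(X,\cO((k-1)\Sigma))=0$, so the restriction map
\[
\rH^0(X,\cO(k\Sigma))\to\rH^0(\Sigma,\cO(k\Sigma)|_\Sigma)
\]
is surjective.
Lifting a nowhere vanishing section, we obtain a function $t$ with polar divisor exactly $k\Sigma$.
It is not a $p$-th power, so $K/\bF_p(t)$ is separable, of degree $D=k\,[\bF_q:\bF_p]\deg\Sigma$.
This degree lies between two positive multiples of $d$ that depend only on $q$.
The integral closure of $\bF_p[t]$ in $K$ has unit group $\cO_S^\times$, and therefore contains at least $\exp(dq^\alpha)$ exceptional units outside $K^p$.
\end{proof}

\subsection{Elliptic curves with good reduction}
\label{sec:elliptic}

Quadratic twists can produce exponentially many elliptic curves with good reduction outside $S$, but these all have the same $j$-invariant.
Our solutions give exponentially many curves that are not even geometrically isogenous.

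\begin{thm}
In Theorem~\ref{thm:B}\textup{(a)}, the set $S$ can be chosen so that there are at least $\exp(dq^\alpha)$ elliptic curves over $K$ which have non-constant $j$-invariant and good reduction outside $S$, and which are pairwise non-isogenous over $\overline K$.
\end{thm}

\begin{proof}
We keep the choices made in the proof of Theorem~\ref{thm:B}.
For $x\in\cE(U)$, define an elliptic curve $E_x$ in coordinates $(u,v)$ by
\begin{align*}
v^2&=u(u-1)(u-x), & \Delta&=16x^2(1-x)^2, & j&=\frac{256(x^2-x+1)^3}{x^2(1-x)^2} && (p\neq2),\\
v^2+uv+xv&=u^3, & \Delta&=x^3(1-x), & j&=\frac1{x^3(1-x)} && (p=2).
\end{align*}
In both cases $j$ is non-constant and $E_x$ has good reduction outside $S$.
Let $P(x)$ be the set of poles of $j$.
It is the set of places of potentially multiplicative reduction, so it depends only on the $\overline K$-isogeny class of $E_x$.
By Lemma~\ref{lem:parameters}, it suffices to show that each fibre of $x\mapsto P(x)$ has at most $8^nq$ elements.

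Let $x$ come from the congruence $(A,B,M)$.
The set $P(x)$ contains the zeros of $x$ and of $1-x$, and it is contained in $\supp(A+B+M+U)$.
Hence $P(x)\cup\supp U$ has at most $3n$ elements.
It contains every point of $M$ and every point of $A$ which is not in $B$.
At a point common to $A$ and $B$ the function $1-x$ is regular, so this point lies in $\supp U$ by \eqref{eq:divisors}.
Thus the reduced divisor $A+M$ is supported in $P(x)\cup\supp U$, which leaves at most $8^n$ possibilities for it once $P(x)$ is given.
Finally, $A+M$ determines $A$ and $M$, and therefore
\[
\dv\Bigl(\frac x{1-x}\Bigr)=A-M-U.
\]
This leaves at most $q-1$ possibilities for $x$.
\end{proof}

\end{document}
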